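\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\nS}{\nabla_\Gamma}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mean}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
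\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\title{On a phase field model for micropolar mixtures with moving contact lines: arbitrary wall energies, no surface diffusion, and uniqueness in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Cahn--Hilliard model of Chan, Hao, Lam and Stinner for two micropolar fluids with non-matched densities and moving contact lines. Its known existence theory requires surface diffusion and a compatibility condition between the singular potential and the wall energy. We remove both hypotheses and obtain global weak solutions in two and three spatial dimensions for all data of finite energy. This includes the boundary conditions of Qian, Wang and Sheng in their original form. In general the boundary chemical potential contains a bounded reaction supported where the wall is covered by a pure phase. We show that this reaction can be omitted for all initial data if and only if the wall energy satisfies $G'(-1)\le 0\le G'(1)$. In two dimensions, with matched densities, constant coefficients and surface diffusion, we also prove uniqueness of weak solutions for the logarithmic and double obstacle potentials.
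\end{abstract}

\section{Introduction}

The particles of a micropolar fluid carry an angular velocity of their own, the micro-rotation, and the stress tensor need not be symmetric \cite{Eringen}. Chan, Hao, Lam and Stinner \cite{CHLS} extended the phase field model of Abels, Garcke and Gr\"un \cite{AGG} to mixtures of two such fluids. Let $\bu$ be the volume averaged velocity, $\bo$ the micro-rotation, $p$ the pressure, $\phi\in[-1,1]$ the phase field variable and $\mu$ the chemical potential. With inessential constants set to one, the equations in a bounded domain $\Omega$ are
\begin{subequations}\label{model}
\begin{align}
\div\bu=0,\qquad \pd_t\phi+\bu\cdot\nabla\phi&=\div(m(\phi)\nabla\mu),\qquad \mu=-\Delta\phi+F'(\phi),\\
\pd_t(\rho\bu)+\div((\rho\bu+\bm J)\otimes\bu)&=\div\bm S-\nabla p+\mu\nabla\phi,\\
\pd_t(\rho\bo)+\div((\rho\bu+\bm J)\otimes\bo)&=\div\bm C+2\eta_r(\phi)(\curl\bu-2\bo).
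\end{align}
\end{subequations}
Here $\rho=\frac{\rho_1+\rho_2}{2}+\frac{\rho_1-\rho_2}{2}\phi$ is the mass density, $\bm J=-\frac{\rho_1-\rho_2}{2}m(\phi)\nabla\mu$, and
\[
\bm S=2\eta(\phi)\D\bu+2\eta_r(\phi)(\W\bu-[\bo]),\qquad
\bm C=c_0(\phi)(\div\bo)\mathbb I+2c_d(\phi)\D\bo+2c_a(\phi)\W\bo,
\]
where $\D$ and $\W$ are the symmetric and skew gradients and $[\bo]_{jk}=\eps_{ijk}\omega_i$. On $\Gamma=\pd\Omega$, with outer normal $\bnu$ and $\psi=\phi|_\Gamma$, one imposes
\begin{subequations}\label{bc}
\begin{gather}
\pd_{\bnu}\mu=\bu\cdot\bnu=\bo\cdot\bnu=0,\qquad \bu+(\bnu\cdot\bm S)_\tau=L\nS\psi,\qquad \bo+(\bnu\cdot\bm C)_\tau=\bm 0,\\
\pd_t\psi+\bu\cdot\nS\psi=-L,\\
L=-\beta\Delta_\Gamma\psi+\pd_{\bnu}\phi+G'(\psi).\label{bc:L}
\end{gather}
\end{subequations}
The function $G$, called $\hat G$ in \cite{CHLS}, is the wall energy, and $\beta\ge0$ is the coefficient of surface diffusion. The term $L\nS\psi$ is the uncompensated Young stress of Qian, Wang and Sheng \cite{QWS}, whose model has $\beta=0$. The principal examples of $F$ are
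\begin{equation}\label{log}
F=\theta F_{\log}+F_1\ \text{ on }[-1,1],\qquad F_{\log}(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s),
\end{equation}
with $F_1$ smooth and $F=+\infty$ outside $[-1,1]$. This is the logarithmic potential if $\theta>0$ and the double obstacle potential if $\theta=0$.

For non-polar fluids, global weak solutions under \eqref{bc} were constructed by Gal, Grasselli and Miranville \cite{GGM} for matched densities, and by Gal, Grasselli and Wu \cite{GGW} for non-matched densities. The micropolar case is \cite[Theorems 3.1 and 4.1]{CHLS}. For singular potentials these results rest on two hypotheses. The first is $\beta>0$. The second is a compatibility condition which, if $F_0$ denotes the convex part of $F$, reads
\begin{equation}\label{comp}
F_0''\ge c\,(F_0')^2-C,\qquad F_0'\,G'\ge-C\qquad\text{on }(-1,1)
\end{equation}
for some $c,C>0$. When $F_0'$ blows up at $\pm1$, \eqref{comp} forces the sign condition
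\begin{equation}\label{sign}
G'(-1)\le0\le G'(1).
\end{equation}
This excludes the first wall energy proposed in \cite{CHLS}, the affine interpolation between two different fluid--solid surface tensions.

For the Cahn--Hilliard equation without flow, a strict form of \eqref{sign} appears in \cite{GMS}. Miranville and Zelik \cite{MZ10} treated general $G$ by a variational inequality, and showed by a one-dimensional stationary example that \eqref{bc:L} can fail. The case $\beta=0$ without flow was analysed in \cite{CWX}, and a compressible model with dynamic boundary conditions in \cite{CFM}. Later work on the micropolar model concerns local strong solutions \cite{CL1} and nonlocal energies \cite{CL2}; see \cite{KLW} for a recent account of models with other dynamic boundary conditions. Uniqueness of weak solutions in two dimensions with matched densities is known for no-slip conditions \cite{GMT}, and for boundary conditions of Cahn--Hilliard type with regular potentials \cite{GK}. For \eqref{bc} it is recorded as an open problem in \cite{CHLS}, with reference to \cite{GGM}.

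We prove the following results, which to our knowledge are new also for non-polar fluids.
\begin{itemize}
\item Global weak solutions exist for every $\beta\ge0$, every density ratio and every $G\in C^{1,1}([-1,1])$, with no condition of the type \eqref{comp} (Theorem \ref{thm:exist}). Relation \eqref{bc:L} takes the form
\begin{equation}\label{react}
L=-\beta\Delta_\Gamma\psi+\pd_{\bnu}\phi+G'(\psi)+\xi_\Gamma,\qquad \xi_\Gamma\in\pd I_{[-1,1]}(\psi),
\end{equation}
where $I_{[-1,1]}$ is the indicator function of the interval.
\item The reaction $\xi_\Gamma$ is bounded, and it vanishes under \eqref{sign}. If \eqref{sign} fails, there are constant initial data for which no weak solution has $\xi_\Gamma=0$. Thus the classical problem \eqref{model}--\eqref{bc} is solvable for all data exactly when \eqref{sign} holds (Theorem \ref{thm:react}).
\item In two dimensions, with $\beta>0$, matched densities and constant coefficients, weak solutions are unique for the potentials \eqref{log} and every $G$ (Theorem \ref{thm:uniq}).
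\end{itemize}

The obstruction at $\beta=0$ is that $L\nS\psi$ is a product of two weakly convergent factors. We regard $(\mu,L)$ as a subgradient of the free energy and use variations of the domain. A variation normal to $\Gamma$ gives $\nS\psi\in L^2$, and tangential variations express the total capillary force through a stress tensor that is stable under limits. The approximation keeps $|\phi|\le1$ throughout, so the extension of the density and the non-Newtonian regularisation of \cite{GGW,CHLS} are not needed. For uniqueness, the difference of the Young stresses is too rough for an energy estimate. We control it by duality and an endpoint maximal regularity estimate on the boundary.

Section \ref{sec:exist} contains the existence theory, Section \ref{sec:react} the analysis of the reaction, and Section \ref{sec:uniq} the proof of uniqueness.

\section{Existence of weak solutions}\label{sec:exist}

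\subsection{Preliminaries}

We write $(\cdot,\cdot)$, $\|\cdot\|$ and $(\cdot,\cdot)_\Gamma$, $\|\cdot\|_\Gamma$ for the inner products and norms of $L^2(\Omega)$ and $L^2(\Gamma)$, and $\mean f$ for the mean over $\Omega$. We set $Q=\Omega\times(0,T)$, $\Sigma=\Gamma\times(0,T)$ and $S_r=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<r\}$. The trace of $\phi$, with any index, is denoted by $\psi$ with the same index. We shall use
\begin{equation}\label{trace}
\|\chi\|_\Gamma^2\le C\|\chi\|\,\|\chi\|_{H^1}.
\end{equation}

Let $\XX_0=H^1(\Omega)$, and for $\beta>0$ let $\XX_\beta=\{\chi\in H^1(\Omega):\chi|_\Gamma\in H^1(\Gamma)\}$. Smooth functions are dense in $\XX_\beta$. Put
\[
\cK_\beta=\{\chi\in\XX_\beta:|\chi|\le1\},\qquad b_\beta(\phi,\chi)=(\nabla\phi,\nabla\chi)+\beta(\nS\psi,\nS\chi)_\Gamma .
\]
Smoothing followed by truncation shows that $\cK_1$ is dense in $\cK_0$. The same holds for square integrable functions of time with values in these sets.

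We collect velocity and micro-rotation in $\bU=(\bu,\bo)$. Let $\mathcal T$ be the space of pairs $\bV=(\bv,\bz)$, smooth on $\overline\Omega$, with $\div\bv=0$ and $\bv\cdot\bnu=\bz\cdot\bnu=0$. Its closures in $L^2$ and $H^1$ are $\HH$ and $\VV$. With $(\nabla\bV)_{ij}=\pd_iV_j$ and coefficients evaluated at $\phi$, define
\begin{align*}
a_\phi(\bU,\bV)={}&\int_\Omega2\eta\,\D\bu:\D\bv+\eta_r(\curl\bu-2\bo)\cdot(\curl\bv-2\bz)\,dx\\
&+\int_\Omega c_0\div\bo\div\bz+2c_d\,\D\bo:\D\bz+2c_a\W\bo:\W\bz\,dx+(\bU,\bV)_\Gamma .
\end{align*}
In two dimensions we use the planar convention. Then $\bo$, $\bz$ and $\curl\bu$ are scalars, the condition $\bz\cdot\bnu=0$ is void, and the second integrand is $(c_d+c_a)\nabla\bo\cdot\nabla\bz$.

\subsection{Assumptions and main result}

\begin{assump}\label{ass}\
\begin{enumerate}[label=$(\mathrm{A\arabic*})$]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a smooth bounded domain, $\rho_1,\rho_2>0$ and $\beta\ge0$.
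\item $m,\eta,\eta_r,c_0,c_d,c_a\in C^0([-1,1])$, with $m,\eta,c_d,3c_0+2c_d>0$ and $\eta_r,c_a\ge0$.
\item $F=F_0+F_1$, where $F_0\in C^0([-1,1])\cap C^1((-1,1))$ is convex and $F_0(0)=F_0'(0)=0$. The functions $F_1,G\in C^1([-1,1])$ have Lipschitz derivatives, with a common constant $\kappa>0$.
\item $\bU_0\in\HH$, $\phi_0\in\cK_\beta$ and $|\mean{\phi_0}|<1$.
\end{enumerate}
\end{assump}

We write $F_0'(\pm1)$ for the one-sided derivatives, which may be infinite, and $\pd F_0$ for the subdifferential of $F_0$ extended by $+\infty$. By Korn's inequality, $a_\phi$ is coercive on $\VV$, uniformly in $\phi$. The total energy is
\[
E_\beta(\bU,\phi)=\int_\Omega\frac{\rho(\phi)}2|\bU|^2+F(\phi)\,dx+\frac12b_\beta(\phi,\phi)+\int_\Gamma G(\psi)\,dS .
\]

\begin{defn}\label{def}
A quadruple $(\bU,\phi,\mu,L)$ is a weak solution on $[0,T]$ if the following hold.
\begin{itemize}
\item Regularity: $|\phi|\le1$, $\mu\in L^2(0,T;H^1(\Omega))$, $L\in L^2(\Sigma)$, and
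\[
\bU\in C_w([0,T];\HH)\cap L^2(0,T;\VV),\quad\phi\in C_w([0,T];\XX_\beta),\quad\psi\in L^2(0,T;H^1(\Gamma)).
\]
\item Equations: for all $\bV\in\mathcal T$ and $\chi\in H^1(\Omega)$, in the sense of distributions,
\begin{subequations}
\begin{gather}
\tfrac d{dt}(\rho\bU,\bV)-((\rho\bu+\bm J)\otimes\bU,\nabla\bV)+a_\phi(\bU,\bV)=(\mu\nabla\phi,\bv)+(L\nS\psi,\bv)_\Gamma,\label{w1}\\
\tfrac d{dt}(\phi,\chi)+(m(\phi)\nabla\mu-\phi\bu,\nabla\chi)=0,\label{w2}\\
\pd_t\psi+\bu\cdot\nS\psi=-L\quad\text{on }\Sigma.\label{w3}
\end{gather}
\end{subequations}
Moreover, there are $\xi\in L^1(Q)$ and $\xi_\Gamma\in L^2(\Sigma)$, with $\xi\in\pd F_0(\phi)$ and $\xi_\Gamma\in\pd I_{[-1,1]}(\psi)$ a.e., such that for a.e.~$t$
\begin{equation}\label{w4}
b_\beta(\phi,\chi)+(\xi,\chi)+(\xi_\Gamma,\chi)_\Gamma=(f,\chi)+(g,\chi)_\Gamma\qquad\forall\chi\in\XX_\beta\cap L^\infty(\Omega),
\end{equation}
where
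\begin{equation}\label{fg}
f=\mu-F_1'(\phi),\qquad g=L-G'(\psi).
\end{equation}
\item Energy inequality: for a.e.~$s$, including $s=0$, and all $t\in[s,T]$,
\begin{equation}\label{energy}
E_\beta(\bU,\phi)(t)+\int_s^t a_\phi(\bU,\bU)+(m(\phi)\nabla\mu,\nabla\mu)+\|L\|_\Gamma^2\,dr\le E_\beta(\bU,\phi)(s).
\end{equation}
\item Initial conditions: $(\bU,\phi)(0)=(\bU_0,\phi_0)$.
\end{itemize}
\end{defn}

The weak solutions of \cite{CHLS} are weak solutions in this sense with $\xi_\Gamma=0$. Since $\xi_\Gamma\nS\psi=0$ a.e., the reaction exerts no force on the fluid.

\begin{thm}\label{thm:exist}
Under Assumption \ref{ass}, a weak solution exists on $[0,T]$ for every $T>0$.
\end{thm}

\subsection{The constrained elliptic problem}

In this subsection $f\in L^2(\Omega)$ and $g\in L^2(\Gamma)$ are arbitrary. Let $\cJ_\beta(\zeta)=\frac12b_\beta(\zeta,\zeta)+\int_\Omega F_0(\zeta)\,dx$. We write $(f,g)\in\pd\cJ_\beta(\phi)$ if $\phi$ minimises $\cJ_\beta(\zeta)-(f,\zeta)-(g,\zeta)_\Gamma$ over $\cK_\beta$. Equivalently, $\phi\in\cK_\beta$ and
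\begin{equation}\label{vi}
b_\beta(\phi,\zeta-\phi)+\int_\Omega F_0(\zeta)-F_0(\phi)\,dx\ge(f,\zeta-\phi)+(g,\zeta-\psi)_\Gamma\qquad\forall\zeta\in\cK_\beta.
\end{equation}
Note that \eqref{w4} implies \eqref{vi}. Taking $\zeta=\pm1$ in \eqref{vi} gives, with $C$ independent of $\beta$,
\begin{equation}\label{mean}
\pm(1\mp\mean\phi)\mean f\le C\big(1+\|f-\mean f\|+\|g\|_\Gamma\big).
\end{equation}

The first lemma is a variational form of the Rellich estimate, in the spirit of Savar\'e's use of translations \cite{Savare}.

\begin{lem}\label{lem:rellich}
If $(f,g)\in\pd\cJ_0(\phi)$, then $\psi\in H^1(\Gamma)$ and
\[
\|\nS\psi\|_\Gamma^2\le C\big(1+\|\nabla\phi\|^2+\|f\|^2+\|g\|_\Gamma^2\big).
\]
\end{lem}

\begin{proof}
Let $\Phi_s$ be the flow of a smooth compactly supported field that coincides near $\Gamma$ with the gradient of the signed distance, taken positive in $\Omega$. For small $s>0$ we have $\Phi_s(\Omega)=\Omega\setminus\overline{S_s}$, and $\Phi_s(x)=x-s\bnu(x)$ on $\Gamma$. Put $\zeta=\phi\circ\Phi_s\in\cK_0$ and $A_s=s^{-1}\int_{S_s}|\nabla\phi|^2\,dx$. As $F_0\ge0$, a change of variables gives
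\[
\cJ_0(\zeta)-\cJ_0(\phi)\le Cs\,\cJ_0(\phi)-\tfrac s2A_s .
\]
Integration along the flow gives $\|\zeta-\phi\|\le Cs\|\nabla\phi\|$ and $\|\zeta-\psi\|_\Gamma\le CsA_s^{1/2}$. By minimality,
\[
A_s\le C\big(\cJ_0(\phi)+\|f\|\|\nabla\phi\|+\|g\|_\Gamma A_s^{1/2}\big),
\]
so $A_s$ satisfies the asserted bound uniformly in $s$. The averages $\psi_s(x)=s^{-1}\int_0^s\phi(x-r\bnu(x))\,dr$ converge to $\psi$ in $L^2(\Gamma)$ and satisfy $\|\nS\psi_s\|_\Gamma^2\le CA_s$. The claim follows.
\end{proof}

\begin{lem}\label{lem:stress}
If $(f,g)\in\pd\cJ_\beta(\phi)$ and $\bV\in\mathcal T$, then $(f\nabla\phi,\bv)+(g\nS\psi,\bv)_\Gamma=\mathcal S_\beta(\phi;\bv)$, where
\[
\mathcal S_\beta(\phi;\bv)=(\nabla\phi\otimes\nabla\phi,\nabla\bv)+\beta(\nS\psi\otimes\nS\psi,\nS\bv)_\Gamma-\tfrac\beta2(|\nS\psi|^2,\div_\Gamma\bv)_\Gamma .
\]
\end{lem}

\begin{proof}
The flow $\Phi_s$, $s\in\R$, of $\bv$ consists of volume preserving diffeomorphisms of $\overline\Omega$. Thus $\phi\circ\Phi_s\in\cK_\beta$, and $\int_\Omega F_0(\phi\circ\Phi_s)\,dx$ is constant. After a change of variables, $\cJ_\beta(\phi\circ\Phi_s)$ is smooth in $s$, with derivative $\mathcal S_\beta(\phi;\bv)$ at $s=0$. We have $\psi\in H^1(\Gamma)$, by Lemma \ref{lem:rellich} if $\beta=0$. Hence $\phi\circ\Phi_s$ and its trace are differentiable in $L^2$, with derivatives $\bv\cdot\nabla\phi$ and $\bv\cdot\nS\psi$ at $s=0$. The identity expresses that $s=0$ is a minimum.
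\end{proof}

The bounds in the next lemma are of Lewy--Stampacchia type \cite{LS}.

\begin{lem}\label{lem:mult}
If $(f,g)\in\pd\cJ_\beta(\phi)$, there is a unique pair $\xi\in L^1(\Omega)$, $\xi_\Gamma\in L^2(\Gamma)$ satisfying \eqref{w4}. It obeys $\xi\in\pd F_0(\phi)$, $\xi_\Gamma\in\pd I_{[-1,1]}(\psi)$, $\|\xi\|_{L^1}\le C(1+\|f\|+\|g\|_\Gamma)$, and
\begin{equation}\label{LS}
0\le\pm\xi\le\pm f\ \text{ a.e.~on }\{\phi=\pm1\},\qquad0\le\pm\xi_\Gamma\le\pm g\ \text{ a.e.~on }\{\psi=\pm1\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell(\chi)=(f,\chi)+(g,\chi)_\Gamma-b_\beta(\phi,\chi)$. Call $\chi$ admissible if $\phi+\eps\chi\in\cK_\beta$ for small $\eps>0$. For such $\chi$, \eqref{vi} and monotone convergence of the difference quotients give $\ell(\chi)\le\int_\Omega F_0'(\phi)\chi\,dx$. The choice $\chi=-\phi$ yields $\|F_0'(\phi)\|_{L^1}\le C(1+\|f\|+\|g\|_\Gamma)$. Therefore $\Lambda(\chi)=\ell(\chi)-(F_0'(\phi),\chi)$ is well defined on $\XX_\beta\cap L^\infty$, and is non-positive on admissible functions.

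For $0<\delta<\frac12$, let $p_\delta$ be the continuous function that is $0$ below $1-2\delta$, is $1$ above $1-\delta$, and is affine in between. For $\chi\in C^1(\overline\Omega)$ put $\Lambda_\pm(\chi)=\pm\Lambda(p_\delta(\pm\phi)\chi)$. If $r$ is Lipschitz and vanishes near $\pm1$, then both $r(\phi)\chi$ and $-r(\phi)\chi$ are admissible, so $\Lambda(r(\phi)\chi)=0$. Hence $\Lambda_\pm$ is independent of $\delta$, and $\Lambda=\Lambda_+-\Lambda_-$.

Let $\chi\ge0$. Then $-p_\delta(\phi)\chi$ is admissible, so $\Lambda_+(\chi)\ge0$. Since $p_\delta'\ge0$,
\[
b_\beta(\phi,p_\delta(\phi)\chi)\ge(p_\delta(\phi)\nabla\phi,\nabla\chi)+\beta(p_\delta(\psi)\nS\psi,\nS\chi)_\Gamma .
\]
The right-hand side tends to zero with $\delta$, because gradients vanish a.e.~on level sets. Thus
\[
0\le\Lambda_+(\chi)\le\int_{\{\phi=1\}}(f-F_0'(\phi))\chi\,dx+\int_{\{\psi=1\}}g\chi\,dS .
\]
By the Riesz and Radon--Nikodym theorems, $\Lambda_+=\sigma_+\,dx+\sigma_+^\Gamma\,dS$ with
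\[
0\le\sigma_+\le(f-F_0'(\phi))1_{\{\phi=1\}},\qquad0\le\sigma_+^\Gamma\le g\,1_{\{\psi=1\}}.
\]
The same argument applies to $\Lambda_-$. Set $\xi=F_0'(\phi)+\sigma_+-\sigma_-$ and $\xi_\Gamma=\sigma_+^\Gamma-\sigma_-^\Gamma$. This proves \eqref{w4} for $\chi\in C^1(\overline\Omega)$, and the general case follows by uniformly bounded approximation. Uniqueness is clear from \eqref{w4}.
\end{proof}

\subsection{Implicit time discretisation}

Time discretisation was used for non-matched densities in \cite{ADG,GGW,CHLS}. We combine it with a Galerkin approximation of $\bU$, and transport $\phi$ with the velocity of the previous step, as in decoupled numerical schemes such as \cite{Minjeaud}. No fixed point argument is then required.

Choose finite dimensional spaces $\VV_1\subset\VV_2\subset\dots\subset\mathcal T$ whose union is $C^1$-dense in $\mathcal T$. Let $P_n$ be the $L^2$-projection onto $\VV_n$, and $\bU_0^n=P_n\bU_0$. If $\beta>0$, put $\beta_n=\beta$ and $\phi_0^n=\phi_0$. If $\beta=0$, choose $\phi_0^n\in\cK_1$ with $\phi_0^n\to\phi_0$ in $H^1(\Omega)$ and $\sup_n|\mean{\phi_0^n}|<1$. Then choose $\beta_n>0$ with $\beta_n\to0$ and $\beta_n\|\nS\psi_0^n\|_\Gamma^2\to0$. In both cases $E_{\beta_n}(\bU_0^n,\phi_0^n)\to E_\beta(\bU_0,\phi_0)$.

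Fix $n\ge2$ and a time step $h$. Given $(\bU_-,\phi_-)\in\VV_n\times\cK_1$, we seek $\bU\in\VV_n$, $\phi\in\cK_1$, $\mu\in H^1(\Omega)$ and $L\in L^2(\Gamma)$ such that, for all $\chi\in H^1(\Omega)$ and $\bV\in\VV_n$,
\begin{subequations}\label{scheme}
\begin{gather}
h^{-1}(\phi-\phi_-,\chi)+(m(\phi_-)\nabla\mu-\phi_-\bu_-,\nabla\chi)=0,\label{d1}\\
h^{-1}(\psi-\psi_-)+\bu_-\cdot\nS\psi_-=-L,\label{d2}\\
(f,g)\in\pd\cJ_{\beta_n}(\phi),\label{d3}\\
h^{-1}(\rho\bU-\rho_-\bU_-,\bV)-(\bm M\otimes\bU,\nabla\bV)+a_{\phi_-}(\bU,\bV)=R(\bv).\label{d4}
\end{gather}
\end{subequations}
Here $\rho=\rho(\phi)$, $\rho_-=\rho(\phi_-)$, and
\begin{align*}
f&=\mu-F_1'(\phi_-)-\kappa(\phi-\phi_-),& g&=L-G'(\psi_-)-\kappa(\psi-\psi_-),\\
\bm M&=\rho_-\bu_--\tfrac{\rho_1-\rho_2}2m(\phi_-)\nabla\mu,& R(\bv)&=(\mu\nabla\phi_-,\bv)+(L\nS\psi_-,\bv)_\Gamma .
\end{align*}

\begin{lem}\label{lem:disc}
If $h$ is small enough, depending on $n$, then \eqref{scheme} can be solved at every step starting from $(\bU_0^n,\phi_0^n)$. The mean of $\phi$ is conserved, and
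\begin{equation}\label{denergy}
E_{\beta_n}(\bU,\phi)+(1-\tfrac1n)h\,\mathcal D+c\,\mathcal N\le E_{\beta_n}(\bU_-,\phi_-),
\end{equation}
where $c>0$ is independent of $n$ and $h$, and
\begin{align*}
\mathcal D&=a_{\phi_-}(\bU,\bU)+(m(\phi_-)\nabla\mu,\nabla\mu)+\|L\|_\Gamma^2,\\
\mathcal N&=\|\bU-\bU_-\|^2+\|\phi-\phi_-\|^2+\|\psi-\psi_-\|_\Gamma^2+b_{\beta_n}(\phi-\phi_-,\phi-\phi_-).
\end{align*}
\end{lem}

\begin{proof}
For $\zeta\in\cK_1$, let $\mu_\zeta$ be the solution with zero mean of \eqref{d1}, with $\phi-\phi_-$ replaced by the mean-free part of $\zeta-\phi_-$. Define $L_\zeta$ by \eqref{d2}, with $\zeta$ in place of $\psi$. The functional
\begin{align*}
\mathcal I(\zeta)={}&\cJ_{\beta_n}(\zeta)+\tfrac h2(m(\phi_-)\nabla\mu_\zeta,\nabla\mu_\zeta)+\tfrac h2\|L_\zeta\|_\Gamma^2+(F_1'(\phi_-),\zeta)+(G'(\psi_-),\zeta)_\Gamma\\
&+\tfrac\kappa2\|\zeta-\phi_-\|^2+\tfrac\kappa2\|\zeta-\psi_-\|_\Gamma^2
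\end{align*}
is convex, continuous and coercive on $\cK_1$. Let $\phi$ minimise it subject to $\mean\zeta=\mean{\phi_-}$. As a function of the prescribed mean, the minimal value is convex and finite on $[-1,1]$. It therefore has a subgradient at the interior point $\mean{\phi_-}$. So there is $\lambda\in\R$ such that $\phi$ minimises $\mathcal I(\zeta)-(\lambda,\zeta)$ over $\cK_1$. This gives \eqref{d1}--\eqref{d3} with $\mu=\mu_\phi+\lambda$ and $L=L_\phi$.

By \eqref{d1}, $(\rho-\rho_-,\chi)=h(\bm M,\nabla\chi)$. With $\chi=\frac12|\bU|^2$, this shows that $h$ times the left-hand side of \eqref{d4} at $\bV=\bU$ equals
\[
\tfrac12\int_\Omega\rho|\bU|^2-\rho_-|\bU_-|^2+\rho_-|\bU-\bU_-|^2\,dx+h\,a_{\phi_-}(\bU,\bU).
\]
In particular, the matrix of the linear system \eqref{d4} is positive, and $\bU$ exists. By \eqref{d1} and \eqref{d2},
\[
(\mu,\phi-\phi_-)+(L,\psi-\psi_-)_\Gamma=-h(m(\phi_-)\nabla\mu,\nabla\mu)-h\|L\|_\Gamma^2-hR(\bu_-).
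\]
Take $\zeta=\phi_-$ in the variational inequality \eqref{d3}, apply Taylor's formula to $F_1$ and $G$, and add the identity obtained from \eqref{d4}. For some $c>0$ we find
\[
E_{\beta_n}(\bU,\phi)+h\mathcal D+2c\,\mathcal N\le E_{\beta_n}(\bU_-,\phi_-)+hR(\bu-\bu_-).
\]
Suppose inductively that the energy of $(\bU_-,\phi_-)$ does not exceed the initial one. Then $\|\nS\psi_-\|_\Gamma^2\le C/\beta_n$. Since $(\mu\nabla\phi_-,\bv)=-(\phi_-\nabla\mu,\bv)$ and all norms on $\VV_n$ are equivalent, $|R(\bv)|\le C_n\mathcal D^{1/2}\|\bV\|$ on $\VV_n$. Hence $hR(\bu-\bu_-)\le c\,\mathcal N+C_n'h^2\mathcal D$. For $h\le1/(nC_n')$ we obtain \eqref{denergy}, which also closes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

Choose $h=h_n\to0$ as in Lemma \ref{lem:disc}, so small that also $h_n/\beta_n\to0$ and $h_n\|\bU_0^n\|_{H^1}^2\le1$, and with $T/h_n\in\mathbb N$. A superscript $n$ denotes the piecewise constant interpolant in time. Subsequences are not relabelled.

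\medskip\noindent\emph{Step 1: Uniform bounds.}
By \eqref{denergy}, $\bU^n$ and $\bU^n_-$ are bounded in $L^\infty(0,T;\HH)\cap L^2(0,T;\VV)$. Further, $b_{\beta_n}(\phi^n,\phi^n)$ is bounded in $L^\infty(0,T)$, $\nabla\mu^n$ and $L^n$ are bounded in $L^2$, and
\begin{equation}\label{num}
\int_0^T\mathcal N^n\,dt\le Ch_n .
\end{equation}
By \eqref{mean}, $\mu^n$ is bounded in $L^2(0,T;H^1(\Omega))$. Let $\bU,\phi,\mu,L$ be weak limits.

By \eqref{d1}, the piecewise affine interpolants of the phase field are bounded in $H^1(0,T;H^1(\Omega)^*)$. They are also bounded in $L^\infty(0,T;H^1(\Omega))$, and hence converge in $C^0([0,T];L^2(\Omega))$ by \cite[Corollary 4]{Simon}. They differ from $\phi^n$ and $\phi^n_-$ by $O(h_n^{1/2})$ in $H^1(\Omega)^*$. By interpolation and \eqref{trace},
\[
\phi^n,\phi^n_-\to\phi\ \text{ in }L^\infty(0,T;L^2(\Omega)),\qquad\psi^n,\psi^n_-\to\psi\ \text{ in }L^\infty(0,T;L^2(\Gamma)).
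\]
Moreover $\phi\in C_w([0,T];\XX_\beta)$, $|\phi|\le1$ and $\phi(0)=\phi_0$. Equation \eqref{w2} follows, and $(f^n,g^n)$ converges weakly in $L^2$ to the pair \eqref{fg}.

\medskip\noindent\emph{Step 2: Strong convergence of the gradients.}
Let $\zeta\in L^2(0,T;\XX_1)$ take values in $\cK_1$. Integrating \eqref{d3} in time gives
\begin{multline*}
\limsup_{n\to\infty}\int_0^Tb_{\beta_n}(\phi^n,\phi^n)\,dt\\
\le\int_0^T\Big(b_\beta(\phi,\zeta)+\int_\Omega F_0(\zeta)-F_0(\phi)\,dx-(f,\zeta-\phi)-(g,\zeta-\psi)_\Gamma\Big)dt .
\end{multline*}
For $\beta=0$ we have used that $\beta_n\nS\psi^n=O(\beta_n^{1/2})$ in $L^2(\Sigma)$. By density, the inequality extends to all $\zeta\in L^2(0,T;\XX_\beta)$ with values in $\cK_\beta$. The choice $\zeta=\phi$ yields
\begin{equation}\label{strong}
\nabla\phi^n\to\nabla\phi\ \text{ in }L^2(Q),\qquad\beta_n^{1/2}\nS\psi^n\to\beta^{1/2}\nS\psi\ \text{ in }L^2(\Sigma),
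\end{equation}
where the last limit is zero if $\beta=0$. By \eqref{num}, also $\phi^n_-\to\phi$ in $L^2(0,T;H^1(\Omega))$.

The left-hand side above therefore equals $\int_0^Tb_\beta(\phi,\phi)\,dt$. Localising in time and using separability, we obtain $(f,g)\in\pd\cJ_\beta(\phi)$ for a.e.~$t$. Lemma \ref{lem:rellich} gives $\psi\in L^2(0,T;H^1(\Gamma))$ when $\beta=0$, and Lemma \ref{lem:mult} gives \eqref{w4}. The multipliers are measurable in time because \eqref{w4} determines them.

\medskip\noindent\emph{Step 3: The boundary terms.}
The operator $\nS$ maps $H^{1/2}(\Gamma)$ continuously to $H^{-1/2}(\Gamma)$. So $\nS\psi^n_-\to\nS\psi$ strongly in $L^2(0,T;H^{-1/2}(\Gamma))$, while $\bu^n_-\to\bu$ weakly in $L^2(0,T;H^{1/2}(\Gamma))$. Thus \eqref{d2} passes to the limit and gives \eqref{w3}.

Fix $\bV\in\mathcal T$. We have $|L^n-g^n-G'(\psi^n)|\le2\kappa|\psi^n-\psi^n_-|$. Hence \eqref{num} implies
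\[
(L^n\nS\psi^n_-,\bv)_\Gamma=\big((g^n+G'(\psi^n))\nS\psi^n,\bv\big)_\Gamma+e_n,\qquad\|e_n\|_{L^1(0,T)}\le C(h_n/\beta_n)^{1/2}\to0 .
\]
By Lemma \ref{lem:stress}, the first term on the right equals
\[
\mathcal S_{\beta_n}(\phi^n;\bv)-(f^n\nabla\phi^n,\bv)-(G(\psi^n),\div_\Gamma\bv)_\Gamma .
\]
By \eqref{strong}, this converges weakly in $L^1(0,T)$ to the same expression formed with $\beta$, $\phi$ and $f$. Lemma \ref{lem:stress}, now applied to the limit, identifies that expression as $(L\nS\psi,\bv)_\Gamma$. Consequently $R^n(\bv)$ converges weakly in $L^1(0,T)$ to the right-hand side of \eqref{w1}.

\medskip\noindent\emph{Step 4: The momentum equations.}
The fluxes $\bm M^n$ converge weakly in $L^2(Q)$ to $\rho\bu+\bm J$. For fixed $\bV\in\VV_j$, \eqref{d4} and Step 3 show that $(\rho^n\bU^n,\bV)$ is bounded in $BV(0,T)$. It therefore converges strongly in $L^2(0,T)$ to $(\rho\bU,\bV)$. It follows that
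\[
\int_0^T(\rho^n\bU^n,P_j\bU^n)\,dt\to\int_0^T(\rho\bU,P_j\bU)\,dt\qquad\text{for every }j.
\]
Since $\VV$ embeds compactly in $\HH$, we have $\|\bV-P_j\bV\|\le\eps_j\|\bV\|_{H^1}$ on $\VV$, with $\eps_j\to0$. Thus $\int_Q\rho^n|\bU^n|^2\to\int_Q\rho|\bU|^2$, and $\bU^n\to\bU$ strongly in $L^2(Q)$.

We can now pass to the limit in \eqref{d4}. This gives \eqref{w1}, with initial value $(\rho(\phi_0)\bU_0,\bV)$, first for $\bV\in\bigcup_j\VV_j$ and then by density for $\bV\in\mathcal T$. Let $P$ be the $L^2$-projection onto $\HH$. Then $P(\rho\bU)\in C_w([0,T];\HH)$. The operators $\bV\mapsto P(\rho(t)\bV)$ on $\HH$ are symmetric, uniformly positive and strongly continuous in $t$, so their inverses are strongly continuous as well. Hence $\bU\in C_w([0,T];\HH)$ and $\bU(0)=\bU_0$.

Finally, $E_{\beta_n}(\bU^n,\phi^n)\to E_\beta(\bU,\phi)$ for a.e.~time, and the initial energies converge. Summing \eqref{denergy} and using lower semicontinuity of the dissipation gives \eqref{energy} for a.e.~$s$, including $s=0$, and a.e.~$t>s$. Weak continuity extends it to every $t\ge s$. \qed

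\section{The wall reaction and the classical boundary condition}\label{sec:react}

\begin{thm}\label{thm:react}
Let Assumption \ref{ass} hold.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item Every weak solution satisfies $0\le\pm\xi_\Gamma\le\mp G'(\pm1)$ a.e.~on $\{\psi=\pm1\}$. In particular $\xi_\Gamma\in L^\infty(\Sigma)$, and $\xi_\Gamma=0$ if \eqref{sign} holds.
\item Suppose that $G'(1)<0$, and let $T>0$. For all sufficiently small $\delta>0$, every weak solution on $[0,T]$ with $\bU_0=\bm0$ and $\phi_0\equiv1-\delta$ has $\xi_\Gamma\not\equiv0$. The same holds with $\phi_0\equiv-1+\delta$ if $G'(-1)>0$.
\item Suppose that $F_0=\theta F_{\log}$ with $\theta\ge0$, or that $\beta>0$ and $F_0\in C^2((-1,1))$ satisfies \eqref{comp}. Then every weak solution has $\xi\in L^2(Q)$. The relations $\mu=-\Delta\phi+\xi+F_1'(\phi)$ and \eqref{react} hold a.e., and
\begin{align*}
&(\phi,\psi)\in L^2(0,T;H^2(\Omega)\times H^2(\Gamma))&&\text{if }\beta>0,\\
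&\phi\in L^2(0,T;H^{3/2}(\Omega)),\quad\pd_{\bnu}\phi\in L^2(\Sigma)&&\text{if }\beta=0.
\end{align*}
\end{enumerate}
\end{thm}

If $F_0'(\pm1)=\pm\infty$, then $\xi\in\pd F_0(\phi)$ implies $|\phi|<1$ a.e.~in $Q$. Thus Theorem \ref{thm:exist}, together with (i) and (iii), contains both existence theorems of \cite{CHLS}. Part (ii) shows that their conclusion is false for every wall energy violating \eqref{sign}.

\subsection{A barrier estimate}

Fix $w\in C^\infty(\overline\Omega)$ with $w=0$ on $\Gamma$ and $c\operatorname{dist}(\cdot,\Gamma)\le w\le\frac12$ for some $c>0$. The following comparison argument follows the $L^1$-technique of Brezis and Strauss \cite{BS}. It does not use the boundary condition.

\begin{lem}\label{lem:barrier}
Let $(f,g)\in\pd\cJ_\beta(\phi)$, $0<\eps\le1$ and $A_\eps=\{1-\phi<\eps w\}$. For $0\le\chi\in C^1(\overline\Omega)$,
\begin{equation}\label{barrier}
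\int_{A_\eps}(\xi-f)\chi+\nabla\phi\cdot\nabla\chi\,dx\le C\eps\int_\Omega\chi+|\nabla\chi|\,dx .
\end{equation}
If $F_0=\theta F_{\log}$ with $\theta\ge0$, then $\|\xi\|\le C(1+\|f\|)$.
\end{lem}

\begin{proof}
For $\sigma>0$, the function $H=\min\{1,(\phi-1+\eps w)^+/\sigma\}$ belongs to $H_0^1(\Omega)$. As $\nabla(\phi+\eps w)\cdot\nabla H\ge0$, we have $(\nabla\phi,\chi\nabla H)\ge\eps(\div(\chi\nabla w),H)$. Testing \eqref{w4} with $\chi H$ and letting $\sigma\to0$ gives \eqref{barrier}.

For $\theta=0$, the second claim follows from \eqref{LS}. For $\theta>0$ we have $\xi=\theta\ln\frac{1+\phi}{1-\phi}$. Put
\[
y=\Big(\ln\frac w{1-\phi}\Big)^+,\qquad y_k=\min\{y,k\}=\int_{e^{-k}}^11_{A_\eps}\frac{d\eps}\eps .
\]
Integrating \eqref{barrier}, with $\chi=1$, against $d\eps/\eps$ gives $(\xi-f,y_k)\le C$. Where $y>0$ we have $\phi>\frac12$ and $\xi\ge\theta y$. So $\theta\|y_k\|^2\le\|f\|\|y_k\|+C$, and $\|y\|\le C(1+\|f\|)$. Since $\xi^+\le\theta(y+\ln(2/w))$ and $\ln w\in L^2(\Omega)$, this bounds $\xi^+$. The bound for $\xi^-$ is symmetric.
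\end{proof}

\subsection{Proof of Theorem \ref{thm:react}}

(i) By \eqref{w3}, $\psi\in W^{1,1}(\Sigma)$. Therefore $\pd_t\psi$ and $\nS\psi$, and with them $L$, vanish a.e.~on $\{\psi=\pm1\}$. On these sets $g=-G'(\pm1)$, and \eqref{LS} gives the claim.

\medskip
(ii) Let $G'(1)<0$; the other case is symmetric. Suppose that for a sequence $\delta\to0$ there are weak solutions with $\xi_\Gamma=0$. By \eqref{energy}, $\nabla\phi$ is bounded in $L^\infty(0,T;L^2(\Omega))$. Conservation of mass gives $\|1-\phi(t)\|_{L^1}=\delta|\Omega|$. With \eqref{trace} we see that $\phi\to1$ in $L^2(\Omega)$ and $\psi\to1$ in $L^2(\Gamma)$, uniformly in time. Since $F$ and $G$ are continuous, a second use of \eqref{energy} yields
\[
\sup_t\|\nabla\phi\|+\|\nabla\mu\|_{L^2(Q)}+\|L\|_{L^2(\Sigma)}\to0 .
\]
Hence $\int_\Sigma g\to-G'(1)|\Sigma|>0$. By \eqref{mean} with the lower signs, the negative part $f^-$ is bounded in $L^2(Q)$.

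Choose $\chi\in C^1(\overline\Omega)$ with $0\le\chi\le1$, $\chi=1$ on $\Gamma$, $\chi=0$ in $\Omega\setminus S_r$ and $|\nabla\chi|\le C/r$. As $\xi_\Gamma=0$, \eqref{w4} reads
\[
\int_\Gamma g\,dS=\int_\Omega(\xi-f)\chi+\nabla\phi\cdot\nabla\chi\,dx .
\]
On $A_\eps$ we use \eqref{barrier}. On its complement $\phi\le1-\eps w$, so that $\xi\le F_0'(1-\eps w)$. This gives
\[
\int_\Gamma g\,dS\le C\eps+\int_{S_r}F_0'(1-\eps w)\,dx+Cr^{1/2}\|f^-\|+Cr^{-1/2}\|\nabla\phi\| .
\]
For fixed $\eps$, the function $F_0'(1-\eps w)$ is integrable over $\Omega$, because $F_0'\in L^1(0,1)$ and $w\ge c\operatorname{dist}(\cdot,\Gamma)$. Integrate in time, and let first $\delta\to0$, then $r\to0$, and finally $\eps\to0$. We obtain $-G'(1)|\Sigma|\le0$, a contradiction.

\medskip
(iii) For $F_0=\theta F_{\log}$, Lemma \ref{lem:barrier} gives $\xi\in L^2(Q)$. Under \eqref{comp} we adapt the estimate of \cite{GGM}. Let $j(s)=F_0'(\lambda s)$ with $\frac12<\lambda<1$. Then $j'\ge0$, $j'\ge\frac c2j^2-C$ and $jG'\ge-C$, uniformly in $\lambda$. Also $\xi j(\phi)\ge j(\phi)^2$ and $\xi_\Gamma j(\psi)\ge0$. Testing \eqref{w4} with $j(\phi)$ gives
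\[
\|j(\phi)\|^2+\tfrac{c\beta}2\|j(\psi)\nS\psi\|_\Gamma^2\le C(1+\|\nS\psi\|_\Gamma^2)+(f,j(\phi))+(L,j(\psi))_\Gamma .
\]
By \eqref{w3} and the chain rule,
\[
\int_0^T(L,j(\psi))_\Gamma\,dt=-\frac1\lambda\Big[\int_\Gamma F_0(\lambda\psi)\,dS\Big]_0^T-\int_0^T(\bu,j(\psi)\nS\psi)_\Gamma\,dt .
\]
Young's inequality now bounds $j(\phi)$ in $L^2(Q)$, uniformly in $\lambda$. Letting $\lambda\to1$ and using \eqref{LS} gives $\xi\in L^2(Q)$.

The remaining claims follow from elliptic regularity. Suppose that $b_\beta(\phi,\chi)=(h_1,\chi)+(h_2,\chi)_\Gamma$ for all smooth $\chi$. Then $C(\|h_1\|+\|h_2\|_\Gamma+\|\phi\|_{H^1})$ bounds $\|\phi\|_{H^2}+\|\psi\|_{H^2(\Gamma)}$ if $\beta>0$ \cite[Lemma A.1]{MZ05}. If $\beta=0$, it bounds $\|\phi\|_{H^{3/2}}$, and $\pd_{\bnu}\phi=h_2$ \cite[Chapter 2]{LM}. Apply this with $h_1=f-\xi$ and $h_2=g-\xi_\Gamma$. \qed

\section{Uniqueness in two spatial dimensions}\label{sec:uniq}

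\begin{thm}\label{thm:uniq}
Let Assumption \ref{ass} hold with $d=2$, $\beta>0$, $\rho_1=\rho_2$ and constant $m,\eta,\eta_r,c_d,c_a$. Then there is at most one weak solution with $\xi\in L^2(Q)$. In particular, there is exactly one weak solution for the potentials \eqref{log} with any $G$, and also under \eqref{comp}.
\end{thm}

The value of the constant density plays no role, and we take $\rho=1$. We write $a$ for $a_\phi$, $\bt=(-\nu_2,\nu_1)$ for the unit tangent, and $\pd_s$ for the derivative along $\bt$. Let $A$ be the positive self-adjoint operator in $\HH$ associated with $a$. For $\bW\in\VV$, we denote the velocity component by $\bw$.

\subsection{Maximal regularity for the linear problem}

\begin{lem}\label{lem:H2}
If $\bW\in\VV$ and $a(\bW,\bV)=(\bm y,\bV)+(q,\bv\cdot\bt)_\Gamma$ for all $\bV\in\VV$, then
\[
\|\bW\|_{H^2}\le C\big(\|\bm y\|+\|q\|_{H^{1/2}(\Gamma)}\big).
\]
\end{lem}

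\begin{proof}
Coercivity gives the $H^1$-bound. The micro-rotation component solves a Robin problem with right-hand side in $L^2$, so it is bounded in $H^2$. For solenoidal tangential fields,
\[
2(\D\bw,\D\bv)=(\curl\bw,\curl\bv)+(k\bw,\bv)_\Gamma,
\]
where $k$ is a multiple of the curvature. Integrating the coupling term by parts, we obtain
\[
(\curl\bw,\curl\bv)=(\tilde{\bm y},\bv)+(\tilde q,\bv\cdot\bt)_\Gamma,
\]
with $\|\tilde{\bm y}\|+\|\tilde q\|_{H^{1/2}(\Gamma)}$ bounded as required. Let $\varpi\in H^1(\Omega)$ have trace $\tilde q$ and satisfy $-(\nabla\varpi,\nabla\chi)=(\tilde{\bm y},\nabla^\perp\chi)$ for all $\chi\in H_0^1(\Omega)$, where $\nabla^\perp=(-\pd_2,\pd_1)$. The choice $\bv=\nabla^\perp\chi$ gives $(\curl\bw-\varpi,\Delta\chi)=0$ for all smooth $\chi$ vanishing on $\Gamma$. Hence $\curl\bw=\varpi\in H^1(\Omega)$. We conclude with the estimate $\|\bw\|_{H^2}\le C(\|\curl\bw\|_{H^1}+\|\bw\|)$ for solenoidal tangential fields.
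\end{proof}

Consider the Hilbert space $Z=\{\bW\in\VV\cap H^{3/2}(\Omega):\bw\cdot\bt\in H^1(\Gamma)\}$ with its natural norm. The Sobolev embedding, interpolation and \eqref{trace} give
\begin{equation}\label{Z}
\|\nabla\bW\|_{L^4}+\|\pd_s(\bw\cdot\bt)\|_\Gamma\le C\|\bW\|_Z,\qquad\|\bW\|_Z^2\le C\|\bW\|_{H^1}\|\bW\|_{H^2}.
\end{equation}

\begin{lem}\label{lem:max}
Let $\bm y\in C_0^\infty(0,t;\HH)$ and $q\in C_0^\infty(\Gamma\times(0,t))$. The solution of
\[
(\pd_t\bW,\bV)+a(\bW,\bV)=(\bm y,\bV)+(q,\bv\cdot\bt)_\Gamma\quad\forall\bV\in\VV,\qquad\bW(0)=\bm0,
\]
belongs to $C^1([0,t];\VV\cap H^2)$. With $C$ independent of $t$, it satisfies
\[
\|\bW\|_{L^4(0,t;Z)}\le C\big(\|\bm y\|_{L^2(0,t;\HH)}+\|q\|_{L^4(0,t;L^2(\Gamma))}\big).
\]
\end{lem}

\begin{proof}
The regularity follows by differentiating in time and applying Lemma \ref{lem:H2}. If $q=0$, testing with $A\bW$ bounds $\bW$ in $L^\infty(0,t;\VV)\cap L^2(0,t;H^2)$, and \eqref{Z} gives the claim.

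Let now $\bm y=\bm0$. We complexify the spaces and extend $q$ by zero. Then $q\mapsto\bW$ is the Fourier multiplier in time with symbol $\cM(\sigma)$, where $\cM(\sigma)q$ denotes the solution $\bW$ of
\[
i\sigma(\bW,\bV)+a(\bW,\bV)=(q,\bv\cdot\bt)_\Gamma\qquad\forall\bV\in\VV .
\]
We use Mikhlin's theorem for Hilbert spaces \cite[Theorem 6.1.6]{BL}: a $C^1$ symbol with values in $\mathcal L(H_1,H_2)$, for which $\|\cM(\sigma)\|+|\sigma|\|\cM'(\sigma)\|$ is bounded, defines a bounded operator from $L^p(\R;H_1)$ to $L^p(\R;H_2)$ for $1<p<\infty$. We check this condition with $H_1=L^2(\Gamma)$ and $H_2=Z$.

Put $\lambda=1+|\sigma|$ and $\mathcal R=(i\sigma+A)^{-1}$. The spectral theorem and Lemma \ref{lem:H2} give $\|\mathcal R\bm y\|_{H^1}\le C\lambda^{-1/2}\|\bm y\|$ and $\|\mathcal R\bm y\|_{H^2}\le C\|\bm y\|$. So by \eqref{Z},
\begin{equation}\label{res1}
\|\mathcal R\bm y\|_Z\le C\lambda^{-1/4}\|\bm y\|.
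\end{equation}
For $\bW=\cM(\sigma)q$, testing with $\bW$ and using \eqref{trace} gives
\[
\lambda\|\bW\|^2+\|\bW\|_{H^1}^2\le C\|q\|_\Gamma\|\bW\|^{1/2}\|\bW\|_{H^1}^{1/2},
\]
and therefore
\begin{equation}\label{res2}
\|\cM(\sigma)q\|\le C\lambda^{-3/4}\|q\|_\Gamma,\qquad\|\cM(\sigma)q\|_{H^1}\le C\lambda^{-1/4}\|q\|_\Gamma .
\end{equation}
As $\cM'=-i\mathcal R\cM$, we conclude that $\|\cM'(\sigma)q\|_Z\le C\lambda^{-1}\|q\|_\Gamma$.

It remains to bound $\cM(\sigma)$ itself. The operator $\cM(0)$ maps $H^{-1/2}(\Gamma)$ to $H^1(\Omega)$, and $H^{1/2}(\Gamma)$ to $H^2(\Omega)$. Interpolating these bounds, and separately the resulting bounds for the traces, shows that $\cM(0)$ maps $L^2(\Gamma)$ to $Z$. Duality with Lemma \ref{lem:H2} also gives $\|\cM(0)q\|\le C\|q\|_{H^{-3/2}(\Gamma)}$.

Using Fourier series on each component of $\Gamma$, split $q=q_1+q_2$ at the frequency $\lambda^{1/2}$. Then
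\[
\|q_1\|_\Gamma^2+\|q_2\|_\Gamma^2=\|q\|_\Gamma^2,\qquad\|q_1\|_{H^{1/2}(\Gamma)}\le C\lambda^{1/4}\|q\|_\Gamma,\qquad\|q_2\|_{H^{-3/2}(\Gamma)}\le C\lambda^{-3/4}\|q\|_\Gamma .
\]
Lemma \ref{lem:H2} and \eqref{res2} yield $\|\cM(\sigma)q_1\|_{H^2}\le C\lambda^{1/4}\|q\|_\Gamma$. With \eqref{Z} and \eqref{res2}, this gives $\|\cM(\sigma)q_1\|_Z\le C\|q\|_\Gamma$. For the high frequencies we write
\[
\cM(\sigma)q_2=\cM(0)q_2-i\sigma\mathcal R\cM(0)q_2 .
\]
By \eqref{res1}, its norm in $Z$ is at most $C(1+\lambda\cdot\lambda^{-1/4}\cdot\lambda^{-3/4})\|q\|_\Gamma\le C\|q\|_\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniq}}

Consider two weak solutions with the same data and with $\xi_i\in L^2(Q)$, $i=1,2$. Symbols without index denote differences. We abbreviate $L^p(0,t;B)$ by $L^p_tB$. By the last part of the proof of Theorem \ref{thm:react}, $(\phi_i,\psi_i)\in L^2_T(H^2(\Omega)\times H^2(\Gamma))$. The inequalities of Ladyzhenskaya and Agmon, together with \eqref{trace}, show that
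\[
\eps(t):=t^{1/2}+\sum_{i=1}^2\Big(\|\bU_i\|_{L^4_tL^4}+\|\nabla\phi_i\|_{L^4_tL^4}+\|\bu_i\|_{L^4_tL^2(\Gamma)}+\|\pd_s\psi_i\|_{L^4_tL^\infty(\Gamma)}\Big)
\]
is finite and tends to zero with $t$. In particular $\pd_t\psi_i\in L^2(\Sigma)$.

Since $\mean\phi=0$, there is a function $N\phi$ with zero mean such that $-\Delta N\phi=\phi$ and $\pd_{\bnu}N\phi=0$. As in \cite{MZ10,GMT}, we measure $\phi$ in the dual norm $\|\nabla N\phi\|$. For $t\le\min\{1,T\}$ set
\begin{align*}
X&=\|\bU\|_{L^2_tL^2}+\|\bu\|_{L^{4/3}_tL^2(\Gamma)},\\
Y&=\|\nabla N\phi\|_{L^\infty_tL^2}+\|\psi\|_{L^\infty_tL^2(\Gamma)}+\|\nabla\phi\|_{L^2_tL^2}+\|\pd_s\psi\|_{L^2_tL^2(\Gamma)} .
\end{align*}

\noindent\emph{Step 1: Velocity and micro-rotation.}
In two dimensions Lemma \ref{lem:stress} gives
\[
(\mu_i\nabla\phi_i,\bv)+(L_i\nS\psi_i,\bv)_\Gamma=(\nabla\phi_i\otimes\nabla\phi_i,\nabla\bv)+\big(\tfrac\beta2|\pd_s\psi_i|^2-G(\psi_i),\pd_s(\bv\cdot\bt)\big)_\Gamma .
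\]
After an integration by parts on $\Gamma$, both sides are continuous on $\VV$. So are all terms of \eqref{w1}, with bounds that are integrable in time. We may therefore use test functions in $C^1([0,t];\VV\cap H^2)$.

Let $\bW$ be the solution of Lemma \ref{lem:max} with time reversed, so that $\bW(t)=\bm0$. Testing the difference of the equations \eqref{w1} with $\bW$ gives
\begin{multline*}
\int_0^t(\bm y,\bU)+(q,\bu\cdot\bt)_\Gamma\,dr=\int_0^t(\bu_1\otimes\bU+\bu\otimes\bU_2,\nabla\bW)+(\nabla\phi_1\otimes\nabla\phi+\nabla\phi\otimes\nabla\phi_2,\nabla\bw)\,dr\\
+\int_0^t\big(\tfrac\beta2\pd_s(\psi_1+\psi_2)\,\pd_s\psi-G(\psi_1)+G(\psi_2),\pd_s(\bw\cdot\bt)\big)_\Gamma\,dr .
\end{multline*}
By H\"older's inequality, the two tensors are bounded in $L^{4/3}_tL^{4/3}$ by $C\eps(t)(X+Y)$. The first factor of the boundary term is bounded in $L^{4/3}_tL^2(\Gamma)$ by $C\eps(t)Y$. We apply \eqref{Z} and Lemma \ref{lem:max}, and take the supremum over $\bm y$ and $q$. This yields
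\begin{equation}\label{X}
X\le C\eps(t)(X+Y).
\end{equation}

\noindent\emph{Step 2: The phase field.}
Adding the two inequalities \eqref{vi} gives
\[
(\mu,\phi)+(L,\psi)_\Gamma\ge b_\beta(\phi,\phi)-\kappa(\|\phi\|^2+\|\psi\|_\Gamma^2).
\]
Test the differences of \eqref{w2} and \eqref{w3} with $m^{-1}N\phi$ and $\psi$, respectively. Then
\begin{multline*}
\frac12\frac d{dt}\Big(\frac1m\|\nabla N\phi\|^2+\|\psi\|_\Gamma^2\Big)+b_\beta(\phi,\phi)\le\kappa(\|\phi\|^2+\|\psi\|_\Gamma^2)+\frac1m(\phi_1\bu+\phi\bu_2,\nabla N\phi)\\
-\big((\bu\cdot\bt)\pd_s\psi_1+(\bu_2\cdot\bt)\pd_s\psi,\psi\big)_\Gamma .
\end{multline*}
We integrate in time. Since $\|\phi\|^2\le\|\nabla N\phi\|\|\nabla\phi\|$, $|\phi_1|\le1$ and $\|\phi\|_{L^4}\le C\|\nabla\phi\|$, the terms on the right of the first line contribute at most $C\eps(t)(X+Y)Y$. Agmon's inequality gives $\|\psi\|_{L^4_tL^\infty(\Gamma)}\le CY$. The second line therefore contributes at most
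\[
\|\bu\|_{L^{4/3}_tL^2}\|\pd_s\psi_1\|_{L^4_tL^\infty}\|\psi\|_{L^\infty_tL^2}+\|\bu_2\|_{L^4_tL^2}\|\pd_s\psi\|_{L^2_tL^2}\|\psi\|_{L^4_tL^\infty}\le C\eps(t)(X+Y)Y,
\]
where all spatial norms are taken on $\Gamma$. Hence $Y\le C\eps(t)(X+Y)$.

Together with \eqref{X}, this gives $X=Y=0$ for small $t$. By weak continuity, the pairs $(\bU_i,\phi_i)$ agree on a maximal closed interval $[0,t_*]$. The argument can be restarted at $t_*$, so $t_*=T$. Equations \eqref{w2} and \eqref{w3} then determine $\nabla\mu_i$ and $L_i$. Finally, $\{|\phi_i(t)|<1\}$ has positive measure, because $\phi_i(t)\in H^1(\Omega)$ and $|\mean{\phi_0}|<1$. On this set $\mu_i=-\Delta\phi_i+F'(\phi_i)$, so $\mu_1=\mu_2$. \qed

\begin{remark}
Theorem \ref{thm:uniq} is narrower than Theorem \ref{thm:exist}. We do not prove two-dimensional uniqueness for non-matched densities, for phase dependent viscosities or mobility, or for $\beta=0$. Already a variable viscosity would add the term $(\eta(\phi_1)-\eta(\phi_2))\D\bu_2$ in Step 1, and the estimates above do not control it in $L^{4/3}_tL^{4/3}$ by a multiple of $X+Y$.
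\end{remark}

\end{document}
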